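# Curves supported on the boundary of their Newton polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Laurent polynomials whose exponents all lie on the boundary of the Newton polytope. We show that the amoeba of such a polynomial can have a bounded complement component in every dimension $n\ge 2$. This happens already for a plane cubic, and it contradicts a recent assertion to the contrary.

In two variables the boundary condition nevertheless has strong consequences. At a zero of the polynomial, the terms taken in cyclic order are the sides of a closed polygon. We prove that the signed areas of these polygons, divided by Jacobians, are the weights of an exact integration formula on the torus. It follows that the zeros on a torus, listed by decreasing area, satisfy a ballot inequality. The defect is at most the smallest multiplicity of the discriminant coamoeba of the edge vectors. It vanishes for centrally symmetric polygons, and so for all Laplace eigenfunctions on flat two-dimensional tori.

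## 1. Introduction

The *amoeba* of a Laurent polynomial $f$ in $n$ variables is the image of its zero set in $\mathbf C_*^n$ under $\operatorname{Log}(x)=(\log|x_1|,\dots,\log|x_n|)$. A point $y$ lies outside the amoeba exactly when $f$ has no zeros on the torus $\operatorname{Log}^{-1}(y)$. The winding numbers of $f$ along the coordinate circles of that torus then form a lattice point of the Newton polytope, called the *order* of the complement component. A component whose order is an interior point of the polytope is bounded [F].

Passare and Rullgård conjectured that if all the exponents of $f$ are vertices of the Newton polytope, then so are all the orders; see [A]. A proof is announced in the preprint [N]. Section 7 of that preprint also asserts that the complement has no bounded component as soon as the exponents lie on the boundary of the polytope. We call polynomials with the latter property *boundary supported*. In one variable they are binomials, and the assertion is clear. Our first result is that it fails in all other dimensions.

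**Theorem 1.** *The amoeba of the boundary supported cubic*
$$f=1+x_1^3+x_2^3+i\,(x_1+x_2+x_1^2+x_2^2+x_1^2x_2+x_1x_2^2) \tag{1}$$
*has a bounded complement component, of order $(1,1)$. Boundary supported polynomials with a bounded complement component exist in every dimension $n\ge2$.*

We then ask what the boundary condition does imply for a plane curve. The answer involves the discriminant coamoebas of Nilsson and Passare [NP].

Let $P$ be a two-dimensional convex lattice polygon. Number the lattice points of its boundary counterclockwise as $a_1,\dots,a_N$, with $a_1$ a vertex. The vectors $b_j=a_{j+1}-a_j$, where $a_{N+1}=a_1$, sum to zero, and we take them as the rows of a matrix $B$. The zonotope that they span is
$$Z=[0,b_1]+\dots+[0,b_N]=P-P .$$
We define two integers by
$$2d=\operatorname{Area}(Z)-2\operatorname{Area}(P),\qquad 
\mu(P)=d-\max_{\theta\in\mathbf R^2}\#\bigl(\mathbf Z^2\cap(\theta+\tfrac12\operatorname{int}Z)\bigr). \tag{2}$$
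In Section 5 we identify $\mu(P)$ with the smallest multiplicity of the coamoeba of the reduced discriminant $D_B$.

Write $f=u_1+\dots+u_N$ with $u_j=c_jx^{a_j}$, and restrict $f$ to the unit torus $\mathbf T^2$ by putting $x=(e^{i\theta_1},e^{i\theta_2})$. Other tori are treated by rescaling the coefficients. At a zero of $f$ the complex numbers $u_1,\dots,u_N$, placed one after another, form a closed polygonal curve. Its signed area, and the Jacobian of the map $f\colon\mathbf T^2\to\mathbf C$, are
$$S=\frac12\sum_{j<k}\operatorname{Im}(\bar u_ju_k),\qquad 
K=\operatorname{Im}\Bigl(\,\overline{\frac{\partial f}{\partial\theta_1}}\,\frac{\partial f}{\partial\theta_2}\Bigr). \tag{3}$$
We call the zero *positive* or *negative* according to the sign of $K$, and *degenerate* if $K=0$.

**Theorem 2.** *Let $f$ have its exponents on $\partial P$, and suppose that it has no degenerate zeros on $\mathbf T^2$. Denote by $n_+(t)$ and $n_-(t)$ the numbers of positive and negative zeros with $S>t$. Then*
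$$n_-(t)\le n_+(t)+\mu(P)\qquad\text{for all } t\in\mathbf R .$$
*In particular, if $P$ is centrally symmetric, the zeros can be arranged in pairs of opposite sign so that in each pair the area at the positive zero is at least the area at the negative one.*

We shall follow three cases through the paper.

**Examples.** (*i*) For the unit triangle $Z$ is a hexagon of area $3$, so $d=1$ and $\mu=0$. Suppose that $|c_1|,|c_2|,|c_3|$ satisfy the strict triangle inequalities. Then $f$ has two zeros on the torus, corresponding to a triangle and its mirror image. At both of them $K=2S$, which is Theorem 2 in this case.

(*ii*) For the unit square we have $f=c_1+c_2x_1+c_3x_1x_2+c_4x_2$, and again $d=1$ and $\mu=0$. The zeros now correspond to quadrilaterals with prescribed side lengths.

(*iii*) For the Newton triangle of (1) one finds $d=9$. The open hexagon $\frac12\operatorname{int}Z$ is given by $|k_1|,|k_2|,|k_1+k_2|<3/2$. Its translates contain at most seven lattice points, and this number is attained. Hence $\mu=2$.

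Theorem 2 is derived from an integration formula, Theorem 3 below, which holds for every polygon $P$. The tools are classical. We use the toric Euler–Jacobi theorem of Khovanskii [K], whose short proof for curves is included. We also use Hermite's method of counting real solutions by a signature, which Petrovsky [P] combined with the Euler–Jacobi relations. Polynomials without zeros on parts of the closed bidisk have been studied through positive Hermitian forms by Geronimo, Iliev and Knese [G]. What appears to be new here is the role of the area $S$, and the occurrence of the discriminant coamoeba as a defect.

We do not settle the Passare–Rullgård conjecture itself. Theorem 1 shows that a proof of it for curves must distinguish vertices from the other boundary points. Nor do we know whether the term $\mu(P)$ in Theorem 2 is ever needed.

## 2. Bounded components of the complement

*Proof of Theorem 1.* We begin with the cubic. For $x\in\mathbf T^2$ put
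$$X_1=x_1/x_2,\qquad X_2=x_2,\qquad X_3=1/x_1 .$$
These are unimodular numbers with product one. Let
$$m=X_1+X_2+X_3,\qquad p=X_2/X_1+X_3/X_2+X_1/X_3,\qquad s=\operatorname{Re}m .$$
Direct expansion gives
$$\frac{f}{x_1x_2}=p+2is,\qquad |m|^2=3+2\operatorname{Re}p .$$
At a zero of $f$ we would therefore have $|m|^2=3$ and $(\operatorname{Im}p)^2=4s^2$.

Up to sign, $p-\bar p$ equals $(X_1-X_2)(X_2-X_3)(X_3-X_1)$. Its square is thus the discriminant of $t^3-mt^2+\bar mt-1$, that is,
$$-4(\operatorname{Im}p)^2=|m|^4-8\operatorname{Re}(m^3)+18|m|^2-27 .$$
When $|m|^2=3$ we have $\operatorname{Re}(m^3)=4s^3-9s$, and hence $(\operatorname{Im}p)^2=8s^3-18s-9$. A zero of $f$ would consequently give a root of
$$q(s)=8s^3-4s^2-18s-9,\qquad |s|\le\sqrt3 .$$

There is no such root. For $0\le s\le\sqrt3$ we have $q(s)\le -4s^2+6s-9<0$. For $s=-r<0$, the inequality between arithmetic and geometric means gives
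$$4r^2+\tfrac94\ge 6r,\qquad 8r^3+\tfrac{27}8+\tfrac{27}8\ge\tfrac{27}2r ,$$
so that $q(-r)\le-\frac32r<0$. The origin therefore lies outside the amoeba.

The function $f/(x_1x_2)$ is invariant under the automorphism of $\mathbf T^2$ that permutes $X_1,X_2,X_3$ cyclically. This automorphism fixes no nontrivial character, so the winding numbers of the function vanish. The order is then $(1,1)$, an interior point of the Newton triangle.

Next let $n=3$, and write $x_j=e^{i\theta_j}$. We take $f=U+i\varepsilon h$, where
$$U=\frac12\sum_{j=1}^3(x_j+x_j^{-1}),$$
$$h=-\Bigl(\frac{x_1}{x_2}+\frac{x_2}{x_3}+\frac{x_3}{x_1}\Bigr)-(x_1x_2+x_2x_3+x_3x_1)-\eta\,(x_1x_2x_3)^2 .$$
On the unit torus $U=\sum\cos\theta_j$, and
$$\operatorname{Re}h=\sum_j\cos^2\theta_j-U^2-\eta\cos2(\theta_1+\theta_2+\theta_3).$$
At the eight points where all $\cos\theta_j$ vanish, the last cosine equals $-1$. By compactness we can fix a small $\eta>0$ such that $\operatorname{Re}h>0$ on the set $\{U=0\}$. Choose $\delta>0$ so that this inequality persists on $\{|U|\le\delta\}$, and then $\varepsilon>0$ with $\varepsilon\max|h|<\delta$.

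The functions $U+i\varepsilon(\tau h+1-\tau)$, for $0\le\tau\le1$, have no zeros on the torus. Indeed, the real part is nonzero where $|U|>\delta$, and the imaginary part is positive elsewhere. Thus $f$ is zero free and homotopic to $U+i\varepsilon$, so its order is $0$. This is an interior point of the Newton polytope, which contains all the points $\pm e_j$.

To see that $f$ is boundary supported, project the exponents along $(1,1,1)$. The projected polytope is the triangle with vertices $e_1-e_2$, $e_2-e_3$, $e_3-e_1$. The exponents $\pm e_j$ and $e_j+e_k$ go to the points that trisect its sides, so they all lie on the boundary. The remaining exponent $(2,2,2)$ is a vertex, since it alone maximizes the sum of the coordinates.

Finally, a product of boundary supported polynomials in disjoint sets of variables is boundary supported. Its amoeba complement is the product of the complements. Every $n\ge2$ is a sum of twos and threes, and the theorem follows. ∎

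The polygon in (1) is as narrow as it can be.

**Proposition 1.** *If $P$ has lattice width at most two, then no boundary supported polynomial with Newton polygon $P$ has a complement component of interior order.*

*Proof.* A polygon of width one has no interior lattice points. We may therefore assume that $f=p_0(x_1)+p_1(x_1)x_2+p_2(x_1)x_2^2$, and that $f$ is zero free on $\mathbf T^2$ with order $(\alpha,1)$.

For $|x_1|=1$ exactly one root in $x_2$ lies in the unit disk. We can thus write $f=c\,(x_2-r)(1-r'x_2)$, with continuous functions $c,r,r'$ of $x_1$ satisfying $c\neq0$ and $|r|,|r'|<1$. Then $p_1=c\,(1+rr')$ is zero free with winding number $\alpha$.

The polynomial $p_1$ has at most two terms, because the middle lattice line meets $\partial P$ in two points. Hence $\alpha$ is one of its exponents, and $(\alpha,1)\in\partial P$. ∎

## 3. An integration formula with areas as weights

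It is convenient to treat the conjugate coefficients as independent variables. Alongside $f=\sum u_j$ we introduce
$$g=v_1+\dots+v_N,\qquad v_j=c_j'\,x^{-a_j},$$
and we put
$$H=\sum_{j<k}(v_ju_k-v_ku_j),\qquad J=f_1g_2-f_2g_1 .$$
Here $f_i=x_i\,\partial f/\partial x_i$, and similarly for $g$.

We call the pair $(f,g)$ *general* if the following conditions hold:

- the vertex coefficients are nonzero, and the curve $C=\{f=0\}\subset\mathbf C_*^2$ is smooth;
- each edge polynomial of $f$ has simple roots, and the initial form of $g$ in the same direction does not vanish at them;
- the common zeros of $f$ and $g$ in $\mathbf C_*^2$ are simple.

By Bertini's theorem, applied to linear systems spanned by monomials, these conditions hold on a nonempty Zariski open set of coefficients. For a general pair, Bernstein's theorem [B] shows that the set $V$ of common zeros consists of exactly $2d$ points. We write
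$$\rho(F)=\sum_{z\in V}\frac{F(z)}{J(z)} .$$

**Theorem 3.** *Let $(f,g)$ be general, and let $F$ be a Laurent polynomial with exponents in $\operatorname{int}Z$. Then $\rho(F)=0$, and $\frac12\rho(HF)$ is the constant term of $F$.*

The first statement is the Euler–Jacobi relation. For the second we need an elementary fact about chords.

Suppose that $p,q\in P$ and $q-p\in\partial Z$, so that $[p,q]$ is a longest chord of $P$ in its direction. The two points divide $\partial P$ into two arcs, both of which we orient from $p$ to $q$. We assign both end points to the same arc. If one of the arcs is a straight segment, we assign them to that one.

**Lemma.** *Let $a$ and $a'$ belong to the same arc, with $a$ not after $a'$. Then*
$$\lambda(q-p)-(a'-a)\in\operatorname{int}Z\qquad\text{for } 0<\lambda<1 .$$

*Proof.* Let $l$ be a nonzero linear form, and put $w=\max_Pl-\min_Pl=\max_Zl$. We must show that the number
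$$\lambda\bigl[l(q)-l(a')+l(a)-l(p)\bigr]+(1-\lambda)\bigl[l(a)-l(a')\bigr]$$
is less than $w$. The second bracket is at most $w$. So is the first one: it adds the increments of $l$ along two non-overlapping, coherently oriented parts of $\partial P$, and the total increase of $l$ around $\partial P$ is $w$.

Suppose that both brackets equal $w$. Then $l$ is maximal at $a$ and minimal at $a'$, and $l(p)=l(q)$. The form $l$ is monotone along the part of $\partial P$ that leads from $a'$ through $q$ and $p$ to $a$. It is therefore constant on the other arc from $p$ to $q$.

That arc is then a straight segment. Being a longest chord in its direction, it is a full edge of $P$, on which $l$ is maximal or minimal. In the first case $a$ lies on this edge, and in the second case $a'$ does. Both are impossible, because the edge together with its end points was assigned to the other arc. ∎

*Proof of Theorem 3.* On $C$ we have the holomorphic form
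$$\omega=\frac{dx_1}{x_1f_2}=-\frac{dx_2}{x_2f_1},$$
and $dg=-J\omega$. The residue of $F\omega/g$ at a point of $V$ is thus $-F/J$. By the residue theorem, $\rho(F)$ equals the sum of the residues of $F\omega/g$ at the punctures of $C$.

We compute these residues for $F$ with exponents in the closed zonotope $Z$. The form $\omega/g$ is invariant under monomial substitutions from $SL_2(\mathbf Z)$, and under $(f,g)\mapsto(x^cf,x^{-c}g)$. Given an edge of $P$, we may therefore place it on the horizontal axis with $P$ above it. If $w$ denotes the height of $P$, then
$$f=\varphi(x_1)+O(x_2),\quad g=x_2^{-w}\bigl(\gamma(x_1)+O(x_2)\bigr),\quad F=x_2^{-w}\bigl(\Phi(x_1)+O(x_2)\bigr).$$
The punctures belonging to this edge are the points $(\xi,0)$ with $\xi\neq0$ and $\varphi(\xi)=0$. The residue at such a point is
$$-\frac{\Phi(\xi)}{\gamma(\xi)\,\xi\varphi'(\xi)} . \tag{4}$$
If the exponents of $F$ lie in $\operatorname{int}Z$, then $\Phi=0$ for every edge, and hence $\rho(F)=0$.

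Next we show that $\rho(H)=2$. Take $F=H$, and let $E$ and $O$ be the sets of indices on the given edge and on the opposite face of $P$. Then
$$\Phi=x_2^{w}\sum_{j\in O}\sum_{k\in E}\operatorname{sign}(k-j)\,v_ju_k .$$
For all edges but one, $E$ is an interval in $\{1,\dots,N\}$. The sign is then independent of $k$, so $\Phi$ is a multiple of $\varphi$ and (4) vanishes.

The exception is the edge that ends at $a_1$. For this edge the sign is negative when $k=1$ and positive otherwise. Placing $a_1$ at the origin, we get $\Phi=\gamma\,(\varphi-2c_1)$, while $\varphi-c_1$ contains only negative powers of $x_1$. It follows that
$$\rho(H)=\sum_\xi\frac{2c_1}{\xi\varphi'(\xi)}=-\operatorname*{Res}_{x_1=\infty}\frac{2c_1\,dx_1}{x_1\varphi(x_1)}=2 .$$

It remains to prove that $\rho(x^mH)=0$ for each nonzero lattice point $m\in\operatorname{int}Z$. Write $m=\lambda(q-p)$, with $0<\lambda<1$ and $p,q$ as in the lemma. Let $L$ consist of the indices on the arc running counterclockwise from $p$ to $q$, and let $R$ consist of the remaining ones.

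Moving the index $1$ to the end of the list changes $H$ by $-2(v_1f-u_1g)$, which vanishes on $V$. We may therefore renumber cyclically so that $L$ precedes $R$. Denote the corresponding partial sums by $f_L,f_R,g_L,g_R$. On $V$ we have $f_R=-f_L$ and $g_R=-g_L$.

The terms of $H$ with one index in each arc add up to $g_Lf_R-g_Rf_L$, which is zero on $V$. The terms with both indices in $L$, and those with both indices in $R$, add up respectively to
$$g_Lf_L-\sum_{j\in L}v_ju_j-2\sum_{\substack{j<k\\ j,k\in L}}v_ku_j
\qquad\text{and}\qquad 
-g_Rf_R+\sum_{j\in R}v_ju_j+2\sum_{\substack{j<k\\ j,k\in R}}v_ju_k .$$
The products $v_ju_j$ are constants, and $g_Lf_L=g_Rf_R$ on $V$. Hence
$$H=\text{const}-2\sum_{\substack{j<k\\ j,k\in L}}v_ku_j+2\sum_{\substack{j<k\\ j,k\in R}}v_ju_k\qquad\text{on } V .$$

The indices in $L$ increase from $p$ towards $q$, and those in $R$ from $q$ towards $p$. Every exponent on the right hand side therefore has the form $-(a'-a)$ considered in the lemma. So $x^mH$ agrees on $V$ with a polynomial whose exponents lie in $\operatorname{int}Z$, and the first part of the proof gives $\rho(x^mH)=0$. ∎

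Now specialize to $c_j'=\bar c_j$, so that $g=\bar f$ on $\mathbf T^2$. A comparison with (3) shows that $H=4iS$ and $J=2iK$ on the torus. We use these equations to define $S$ and $K$ on all of $\mathbf C_*^2$. For every constant $t$, and every $F$ with exponents in $\operatorname{int}Z$, Theorem 3 then gives
$$\frac1{4\pi^2}\int_{\mathbf T^2}F\,d\theta=\sum_{z\in V}\frac{S(z)-t}{K(z)}\,F(z). \tag{5}$$

**Examples.** (*i*) For the triangle, $S/K=1/2$ at both zeros. With $F=1$ and $t=0$, formula (5) reads $1=\frac12+\frac12$.

(*ii*) For the square, $V$ consists of two points $z$ and $z'$. Taking $F=1$ and comparing coefficients of $t$, we find $K(z')=-K(z)$ and
$$S(z)-S(z')=K(z).$$
When the zeros lie on the torus, the Jacobian is thus exactly the difference between the areas of the two quadrilaterals.

## 4. Counting the zeros on the torus

*Proof of Theorem 2.* Increasing $t$ slightly does not change $n_\pm(t)$, so we may assume that $t$ is not the area at any zero on $\mathbf T^2$. Since the zeros are nondegenerate, the numbers $n_\pm(t)$ are then unchanged under small perturbations of the coefficients. The real subspace $c'=\bar c$ is Zariski dense in the space of pairs $(c,c')$. We may therefore assume that $(f,g)$ is general.

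The reflection $z\mapsto z^*=(1/\bar z_1,1/\bar z_2)$ preserves $V$, and its fixed points in $V$ are the zeros of $f$ on $\mathbf T^2$. The Laurent polynomials $S$ and $K$ are real on the torus. The weights $W=(S-t)/K$ therefore satisfy $W(z^*)=\overline{W(z)}$, and
$$Q(\phi)=\sum_{z\in V}W(z)\,\phi(z)\,\overline{\phi(z^*)}$$
is a Hermitian form on the space of functions on $V$. We shall estimate its positive index from above and from below.

The map $f\colon\mathbf T^2\to\mathbf C$ has degree zero. It thus has equally many positive and negative zeros, say $k$ of each. The other points of $V$ form $d-k$ pairs $\{z,z^*\}$. Each pair contributes a block $2\operatorname{Re}\bigl(W(z)\phi(z)\overline{\phi(z^*)}\bigr)$, which has at most one positive square.

A zero on the torus contributes a positive square if it is positive with $S>t$, or negative with $S<t$. The positive index of $Q$ is consequently at most
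$$(d-k)+n_+(t)+\bigl(k-n_-(t)\bigr)=d+n_+(t)-n_-(t). \tag{6}$$

By (2), some translate of $\frac12\operatorname{int}Z$ contains a set $M$ of $d-\mu(P)$ lattice points. Since $Z$ is convex and symmetric about the origin, we have $M-M\subset\operatorname{int}Z$. If $\phi=\sum_{m\in M}\phi_mx^m$, then (5) applies to the Laurent polynomial $F(x)=\phi(x)\overline{\phi(x^*)}$ and yields
$$Q(\phi)=\sum_{m\in M}|\phi_m|^2 .$$
These polynomials thus restrict injectively to $V$, and $Q$ is positive definite on them. The positive index is at least $d-\mu(P)$. A comparison with (6) proves the inequality of the theorem.

The average number of lattice points in a translate of $\frac12Z$ is $\frac14\operatorname{Area}(Z)$. Together with (2), this gives
$$\mu(P)\le\tfrac14\operatorname{Area}(Z)-\operatorname{Area}(P). \tag{7}$$
If $P$ is centrally symmetric, then $Z$ is a translate of $2P$, and the right hand side vanishes. Hence $n_-(t)\le n_+(t)$ for all $t$. We obtain the required pairs by listing the positive and the negative zeros separately, in order of decreasing area, and matching the two lists. ∎

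**Corollary.** *Let $f$ be a complex valued Laplace eigenfunction on a flat two-dimensional torus, with no degenerate zeros. At each zero, arrange the terms of its Fourier expansion in the counterclockwise order of their frequencies, and let $S$ be the signed area that they enclose. Then $n_-(t)\le n_+(t)$ for all $t$.*

*Proof.* In lattice coordinates, the admissible frequencies are the lattice points on an ellipse centered at the origin. If they are collinear, then $f$ depends on one linear form only, and all its zeros are degenerate. Otherwise they are the vertices of a centrally symmetric polygon, and Theorem 2 applies. ∎

## 5. Significance of the defect

We finally interpret $\mu(P)$. Assume, as in [NP], that the vectors $b_j$ generate $\mathbf Z^2$. This is no real restriction. In the contrary case $f$ is, up to a monomial factor, a pullback under a finite covering of tori.

Let $\mathcal A_B'$ be the coamoeba of the curve $D_B=0$, regarded as a chain on $(\mathbf R/2\pi\mathbf Z)^2$. Let $\Pi_B$ be the projection of the zonotope $\pi Z$ to the same torus. Theorems 2 and 3 of [NP] state that $\mathcal A_B'+\Pi_B$ covers the torus exactly $d_B$ times, where
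$$d_B=\sum|\det(b_j,b_k)| .$$
The sum extends over the pairs $j<k$ for which the cone spanned by $b_j$ and $b_k$ contains a fixed generic vector.

**Proposition 2.** *The defect $\mu(P)$ is the smallest multiplicity of $\mathcal A_B'$ at a generic point. In particular, $n_-(t)\le n_+(t)$ holds for all $t$ whenever the discriminant coamoeba is not dense in the torus.*

*Proof.* Translate the normal fan of $-P$ by a generic vector, and superpose it on the normal fan of $P$. The result is dual to a subdivision of $Z$ into a copy of $P$, a copy of $-P$, and one parallelogram for each pair of crossing rays.

The rays belonging to an edge $e$ of $P$ and an edge $-e'$ of $-P$ cross precisely when the translation vector lies in the cone spanned by the outer normals of $e$ and $e'$. This condition is symmetric in $e$ and $e'$. After a rotation by a right angle, we see that the parallelograms have total area $2d_B$. By (2) we conclude that $d=d_B$.

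At a generic point $-2\pi\theta$, the multiplicity of $\Pi_B$ is the number of lattice points in $\theta+\frac12\operatorname{int}Z$. The multiplicity of $\mathcal A_B'$ at that point is $d$ minus this number. The lattice point count cannot decrease under a small change of $\theta$, so the maximum in (2) is attained at a generic point. ∎

**Examples.** (*i*) Here $D_B=0$ is a line. Its coamoeba consists of two triangles, which cover a quarter of the torus, and so $\mu=0$.

(*ii*) The vectors $b_j$ come in opposite pairs. The Horn–Kapranov parametrization is then constant, and the chain $\mathcal A_B'$ is zero.

(*iii*) Each vector from the first case is repeated three times, which dilates the coamoeba by a factor three. Its average multiplicity is $9/4$, the right hand side of (7), and its smallest multiplicity is $\mu=2$. The cubic of Theorem 1 thus has a Newton polygon whose discriminant coamoeba fills the whole torus.
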